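\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{conjecture}[lemma]{Conjecture}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand\bC{{\mathbb C}}
\newcommand\bK{{\mathbb K}}
\newcommand\bN{{\mathbb N}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fgl{\mathfrak{gl}}
\newcommand\fsl{\mathfrak{sl}}
\newcommand\cC{{\mathcal C}}
\newcommand\cE{{\mathcal E}}
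\newcommand\cX{{\mathcal X}}
\newcommand\cZ{{\mathcal Z}}
\newcommand\Afin{A_{\mathrm{fin}}}
\newcommand\bU{\overline{U}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\id}{id}

\title{Finite length for adjoint and dual tensor representations\\ of Mackey Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\fgl^M$ be the Mackey Lie algebra of a non-degenerate pairing $V_*\otimes V\to\bK$ of countable-dimensional spaces in characteristic zero. Tensor products of $V$, $V_*$ and their algebraic duals are known to have finite length over $\fgl^M$, but the category they generate does not contain the adjoint representation. We prove that finite length persists when the adjoint representation, or even the module of all infinite matrices, is added to the generators. We also decide, for all $p$ and $q$, whether the full dual $(V_*^{\otimes p}\otimes V^{\otimes q})^*$ has finite length. The answer depends on the ground field. It is always positive if $\bK$ has finite transcendence degree over $\bQ$, whereas over $\bC$ it is positive precisely when $\min(p,q)\le1$ or $p=q=2$. In all finite-length cases the composition factors are classified in terms of rooted forests.
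\end{abstract}

\tableofcontents

\section*{Introduction}

Let $V_*\otimes V\to\bK$ be a non-degenerate pairing of spaces of countably infinite dimension over a field of characteristic zero. The Mackey Lie algebra $\fg=\fgl^M(V,V_*)$ of Penkov and Serganova \cite{PS2} is, in dual bases, the Lie algebra of infinite matrices with finite rows and columns. Modules of uncountable length over $\fsl(\infty)$ can become small over $\fg$. The algebraic dual $V^*$ has length two, and Chirvasitu \cite[Theorem 2.1]{Chi} proved that every $(V^*)^{\otimes m}\otimes V^{\otimes n}$ has finite length. This led to the study of the tensor category generated by $V$, $V_*$, $V^*$ and $(V_*)^*$, whose simple objects are indexed by four partitions \cite{CP1,CP3}, and of its analogues in uncountable dimension \cite{CP2,PT}.

Two basic modules are missing from this category: the adjoint representation and the dual of $V\otimes V_*$. Esposito and Penkov \cite{EP} ask for a category of $\End(V)$-modules rich enough to resemble the finite-dimensional $\fgl(n)$-modules, and single out the absence of the adjoint representation as the defect of the existing one. Their remedy is to use topological modules, closed submodules and completed tensor products. Algebraic duals of tensor modules were studied over $\fsl(\infty)$ in \cite{PS1}, where they supply injective objects. Put
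\[
T^{p,q}=(V_*^{\otimes p}\otimes V^{\otimes q})^*\ \supseteq\ V^{\otimes p}\otimes V_*^{\otimes q}.
\]
Thus $T^{1,1}$ is the space of all infinite matrices, and it contains both $\fg$ and $\End(V)$. The algebraic problem is the following.

\begin{question}
Do the tensor powers of the adjoint representation have finite length over $\fg$? Do the modules $T^{p,q}$?
\end{question}

We answer both parts.

\begin{maintheorem}\label{th.A}
Every tensor product of modules $T^{p,q}$ with $p+q\le2$ has finite length over $\fg$. In particular this holds for all tensor products of copies of $V$, $V_*$, $V^*$, $(V_*)^*$, $\fg$ and $\End(V)$.
\end{maintheorem}

A fortiori, $V$, $V^*$ and the adjoint representation generate a finite-length tensor category of modules over the Lie algebra $\End(V)$. This answers the question of \cite{EP} with no topology.

\begin{maintheorem}\label{th.B}
The $\fg$-module $T^{p,q}$ has finite length if and only if at least one of the following holds:
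\begin{enumerate}
\item[(i)] $\bK$ has finite transcendence degree over $\bQ$;
\item[(ii)] $\min(p,q)\le1$;
\item[(iii)] $p=q=2$.
\end{enumerate}
\end{maintheorem}

So over $\overline{\bQ}$ the module $\Hom_\bK(X,Y)$ has finite length for all tensor modules $X$ and $Y$, while over $\bC$ this is false. In all finite-length cases we classify the composition factors. They are indexed by a rooted forest and an irreducible representation of its automorphism group. The four-partition modules of \cite{CP1} correspond to forests in which each tree carries a single tensor index.

In Section \ref{se.forest} we let a separate copy of the matrix algebra act on each tensor index, and find the composition factors of $T^{p,q}$ for this larger action, with their multiplicities. The main step is a diagonalization lemma for multilinear forms. It is in the spirit of the universality theorems for tensors of high strength \cite{KZ,BDDE}; see also \cite{BDS} for cubic forms in countably many variables.

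Section \ref{se.hh} shows that contracting two indices, in the derived sense of Hochschild homology, preserves finite length. For Theorem \ref{th.B}(i) this uses the fact that algebraic $K$-theory commutes with products \cite{Car,KW}. A similar commutation for the Hochschild homology of additive categories is due to C\'ordova Fedeli \cite{CF}; see also \cite[\S7]{Ef}. Theorem \ref{th.A} does not need $K$-theory.

In Section \ref{se.res} we restrict to $\fg$, using a complex of contractions modelled on the injective resolutions of \cite{DPS,SS}. This proves Theorem \ref{th.A} and the positive half of Theorem \ref{th.B}. Section \ref{se.inf} proves the negative half by finding the K\"ahler differentials of $\bK$ inside $T^{3,2}$.

\section{Spaces of arrays have finite length over \texorpdfstring{$A^{\otimes n}$}{a tensor power of A}}\label{se.forest}

Dual bases \cite{M} identify both $V$ and $V_*$ with the space of finitely supported sequences, with basis $e_m$, $m\in\bN$. Let $A$ be the associative algebra of $\bN\times\bN$ matrices with finite rows and columns. We write $\Afin$ for the ideal of matrices with finitely many non-zero entries, and $a^\top$ for the transpose of $a$.

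For a non-empty countable set $\Xi$, a bijection $\Xi\times\bN\cong\bN$ gives matrices $s_\xi:e_m\mapsto e_{(\xi,m)}$ with
\begin{equation}\label{eq.iso}
s_\xi^\top s_\eta=\delta_{\xi\eta},\qquad \sum_\xi s_\xi s_\xi^\top=1.
\end{equation}
Hence $A^n\cong A$ as left and as right modules, and $A$ has no non-zero finite-dimensional modules. Also, every diagonal idempotent of infinite rank generates $A$ as a two-sided ideal.

Let $I$ be a finite set, whose elements we call \emph{slots}. Put $A_I=A^{\otimes I}$, and let $a_i$ be the copy of $a\in A$ in slot $i$. The space $T_I$ of all \emph{arrays} $\bN^I\to\bK$ is an $A_I$-module. The finitely supported arrays form the submodule $V^{\otimes I}$. We write $V_i$ for $V$ placed in slot $i$.

\begin{definition}
Let $S$ be a non-empty set of slots and $W$ a vector space. Let $\Pi_SW$ be the $A_S$-module of functions $\bN^S\to W$ whose support meets every coordinate hyperplane $\{m_s=\mathrm{const}\}$ in a finite set. Put $Q_SW=\Pi_SW/(V^{\otimes S}\otimes W)$ and, for $r\ge0$,
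\[
\Gamma_S(W_1,\dots,W_r)=Q_S(W_1\otimes\dots\otimes W_r)\Big/\sum_{l=1}^r Q_S\Big(\bigotimes_{l'\ne l}W_{l'}\Big)\otimes W_l .
\]
\end{definition}

For example, $\Pi_iW=W^\bN$ and $\Pi_{\{i,j\}}\bK=A$. These functors are additive in each vector space argument, hence exact. Moreover, $\Pi_SW$ is a directed union of countable products of copies of $W$, indexed by the possible supports.

After a choice of bases in the $W_l$, an element of $\Pi_S(\bigotimes W_l)$ becomes a scalar array with $|S|+r$ indices. \emph{It vanishes in $\Gamma_S$ if and only if its support is covered by finitely many coordinate hyperplanes.}

\begin{definition}
A \emph{forest} $F$ on $I$ consists of a subset $I_0\subseteq I$, a partition of $I\setminus I_0$ into non-empty \emph{vertices}, and a rooted forest structure on the set of vertices. It is a \emph{tree} if $I_0=\emptyset$ and there is exactly one root. For a vertex $u$, consisting of the slots in $S$ and having children $u_1,\dots,u_r$, define recursively
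\[
L_u=\Gamma_S(L_{u_1},\dots,L_{u_r}).
\]
Put $L_F=V^{\otimes I_0}\otimes\bigotimes_{u\text{ a root}}L_u$. Let $\lin(F)$ be the number of linear orders of the vertices in which every vertex precedes its children.
\end{definition}

\begin{theorem}\label{th.forest}
\begin{enumerate}
\item[(a)] The $A_I$-modules $L_F$ are simple, have endomorphism ring $\bK$, and are pairwise non-isomorphic.
\item[(b)] The $A_I$-module $T_I$ has finite length. Its composition factors are the $L_F$, and $L_F$ has multiplicity $\lin(F)$.
\end{enumerate}
\end{theorem}

For $|I|=1,2,3,4$ the length of $T_I$ is $2$, $8$, $68$, $1052$. We first construct the filtrations and then prove simplicity.

\begin{lemma}\label{le.seq}
For $i\notin S$ there is a natural exact sequence
\[
0\to\Pi_{S\cup\{i\}}W\to\Pi_S(V_i\otimes W)\to\Pi_iQ_SW\to0 .
\]
It remains exact when $\Pi$ is replaced by $Q$ in the first two terms.
\end{lemma}
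\begin{proof}
Slicing along slot $i$ turns an element of the middle term into a sequence $(x_m)$ in $\Pi_SW$. Send it to the sequence of classes in $Q_SW$. The kernel is defined by the condition that each $x_m$ be finitely supported, so it is $\Pi_{S\cup\{i\}}W$. Conversely, represent the $m$-th term of a sequence in $Q_SW$ by a function supported in $[m,\infty)^S$. These representatives form an element of the middle term. Finally, the first two terms have the same finitely supported elements.
\end{proof}

A \emph{flag} $B$ on a finite set is an ordered decomposition $B_0\sqcup\dots\sqcup B_d$, $d\ge0$, in which only $B_0$ may be empty. Put $G_B(W)=V^{\otimes B_0}\otimes Q_{B_1}\cdots Q_{B_d}W$.

\begin{lemma}\label{le.flag}
\begin{enumerate}
\item[(a)] $Q_S(V^{\otimes S'}\otimes W)$ has a filtration, natural in $W$, with one subquotient $G_B(W)$ for each flag on $S\sqcup S'$ with $d\ge1$ and $S\subseteq B_d$. For $\Pi_S$ in place of $Q_S$ one adds the flag with $d=0$.
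\item[(b)] $T_I$ has a filtration with one subquotient $G_B(\bK)$ for each flag on $I$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $B$ be a flag and $i$ a new slot. Statement (a) for $S=\{i\}$ and $S'=B_0$ filters $\Pi_iG_B(W)$ by modules $G_{B'}(W)$. Here $B'$ is obtained by replacing $B_0$ with a flag on $B_0\cup\{i\}$ whose last block contains $i$. Every flag on the enlarged set arises in this way from exactly one $B$.

We prove (a) by induction on $|S'|$, the case $S'=\emptyset$ being trivial. Choose $i\in S'$ and apply Lemma \ref{le.seq} to $W'=V^{\otimes S'\setminus\{i\}}\otimes W$. The submodule $Q_{S\cup\{i\}}W'$ contributes the flags with $i\in B_d$. For the quotient $\Pi_iQ_SW'$, filter $Q_SW'$ by induction and apply the first paragraph. This is allowed because $|B_0|<|S'|$, and it contributes the flags with $i\notin B_d$.

Part (b) follows by induction from the first paragraph and $T_{I\cup\{i\}}=\Pi_iT_I$.
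\end{proof}

\begin{lemma}\label{le.child}
The module $Q_S(W_1\otimes\dots\otimes W_r)$ has a natural filtration with subquotients
\[
\Gamma_S\big((W_l)_{l\in J}\big)\otimes\bigotimes_{l\notin J}W_l,\qquad J\subseteq\{1,\dots,r\}.
\]
The top one corresponds to $J=\{1,\dots,r\}$.
\end{lemma}
\begin{proof}
Let $N_J=\Pi_S(\bigotimes_{l\in J}W_l)\otimes\bigotimes_{l\notin J}W_l$. In bases, $N_J$ consists of the arrays whose support has finite projection to the $l$-th index set for each $l\notin J$. Thus $N_J\cap N_{J'}=N_{J\cap J'}$. Each $N_J$, like the space of finitely supported arrays, is defined by requiring the support to lie in an ideal of sets. So these subspaces generate a distributive lattice. Adding the $N_J$ one at a time, in order of increasing $|J|$, gives the filtration.
\end{proof}

We now regard arrays on $\bN^n$ as $n$-linear forms on $V^n$. A \emph{partial form} is a multilinear form in a non-empty proper subset of the $n$ variables. Given some tuples in $V^n$, a form \emph{derived} from $g$ is obtained by substituting components of these tuples for at least one, but not all, of the variables of $g$.

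\begin{lemma}\label{le.diag}
Let $x_0,\dots,x_k$ be arrays on $\bN^n$ whose supports have finite fibres over the first coordinate. Assume that no non-trivial linear combination of them has its support covered by finitely many coordinate hyperplanes. Let $\cZ$ be a finite set of partial forms and $N\in\bN$. Then $(x_0,\dots,x_k)$ takes every value in $\bK^{k+1}$ at some common zero $v\in V^n$ of $\cZ$ whose components are supported in $[N,\infty)$.
\end{lemma}
\begin{proof}
Let $x$ be a non-trivial linear combination. We first show that $x(v)\ne0$ for some such $v$. We use lexicographic induction on the numbers of forms in $\cZ$ having $n-1,n-2,\dots,1$ variables, for all $N$ at once. If $\cZ$ is empty, a tuple of basis vectors will do.

Otherwise write $\cZ=\cZ'\sqcup\{g\}$, where the set $J$ of variables of $g$ has the largest size. By induction choose a common zero $v$ of $\cZ'$, supported in $[N,\infty)$, with $x(v)\ne0$. Choose $N'\ge N$ so large that $x$ vanishes whenever its first argument is $v^1$ and some other argument is supported in $[N',\infty)$. By induction again, choose $v'$ supported in $[N',\infty)$ with $x(v')\ne0$, which is a zero of $\cZ'$ and of all forms derived from $\cZ$ using $v$.

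We are done if $g(v)=0$ or $g(v')=0$. Otherwise put $c=-g(v)/g(v')$. For scalars $\lambda_s$ with $\prod_{s\in J}\lambda_s=c$, set
\[
w^s=v^s+\lambda_sv'^s\quad(s\in J),\qquad
w^s=\begin{cases}v'^s&\text{if }1\in J\\ v^s&\text{if }1\notin J\end{cases}\quad(s\notin J).
\]
Expanding by multilinearity shows that $w$ is a zero of $\cZ$.

The value $x(w)$ is a linear combination of the monomials $\prod_{s\in K}\lambda_s$, $K\subseteq J$. On the torus $\prod\lambda_s=1$ these are distinct characters, except that $K=\emptyset$ and $K=J$ both give the trivial one. So if $x(w)$ vanished for all admissible $\lambda$, we would have
\[
x(v^J,w^{J^c})+c\,x(v'^J,w^{J^c})=0 .
\]
By the choice of $N'$, the left side equals $c\,x(v')$ if $1\in J$ and $x(v)$ if $1\notin J$. This contradiction completes the induction.

It follows that the values in question span $\bK^{k+1}$, for every $\cZ$. Choose successively $v_0,\dots,v_k$ with linearly independent values. Require each to be a zero of $\cZ$, and of the forms derived from $\cZ\cup\{x_0,\dots,x_k\}$ using the earlier tuples. Then $(\sum\mu_av_a^1,\sum v_a^2,\dots,\sum v_a^n)$ is a zero of $\cZ$, at which $x_c$ takes the value $\sum_a\mu_ax_c(v_a)$. The scalars $\mu_a$ are arbitrary.
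\end{proof}

Call a module $L$ over an algebra $R$ \emph{$\sigma$-dense} if it is infinite-dimensional and every linear map from a subspace of at most countable dimension into $L$ is induced by an element of $R$. For the rest of this section, fix a map $\gamma:\bN\to\bN$ all of whose fibres are infinite.

\begin{proposition}\label{pr.dense}
If $L_l$ is $\sigma$-dense over $R_l$ for $1\le l\le r$, then $\Gamma=\Gamma_S(L_1,\dots,L_r)$ is $\sigma$-dense over $A_S\otimes R_1\otimes\dots\otimes R_r$.
\end{proposition}
\begin{proof}
Countably many elements of $\Gamma$ involve only a countable-dimensional subspace of each $L_l$, which we identify with $V$. They are then represented by arrays on $\bN^n$, where $n=|S|+r$ and the first index is in $S$. We may act on the indices in $S$ by matrices in $A$, and on the other indices by arbitrary column-finite matrices. The arrays
\[
\Delta_c=\sum_{\gamma(m)=c}e_m^{\otimes n},\qquad c\in\bN,
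\]
are linearly independent in $\Gamma$, so $\Gamma$ is infinite-dimensional. Let $x_0,x_1,\dots$ be linearly independent in $\Gamma$, and let $y_0,y_1,\dots$ be arbitrary. We send $x_c$ to $\Delta_c$, and then $\Delta_c$ to $y_c$, for all $c$ at once.

Use Lemma \ref{le.diag} to choose successively tuples $w_m\in V^n$, supported in $[m,\infty)$, with two properties. For $c\le m$ we have $x_c(w_m)=\delta_{c,\gamma(m)}$, and $w_m$ is a zero of all forms derived from $x_c$ using $w_0,\dots,w_{m-1}$. Then
\[
x_c(w^1_{m_1},\dots,w^n_{m_n})=\Delta_c(m_1,\dots,m_n)\qquad\text{whenever }\max_s m_s\ge c .
\]
The matrix $a^s$ with rows $w^s_0,w^s_1,\dots$ belongs to $A$. Thus $a^1\otimes\dots\otimes a^n$ sends $x_c$ to $\Delta_c$ up to a finitely supported array.

Now represent $y_c$ by an array supported where all the coordinates in $S$ are at least $c$. Assign distinct integers $m\in\gamma^{-1}(c)$ to the points $z$ of this support. Put $b^1e_m=y_c(z)e_{z_1}$ and $b^se_m=e_{z_s}$ for $s\ne1$, and put $b^se_m=0$ for unassigned $m$. Each $b^s$ is column-finite. For $s\in S$ it is also row-finite, since a given value of $z_s$ occurs for only finitely many $c$, and finitely often for each. Finally, $b^1\otimes\dots\otimes b^n$ sends $\Delta_c$ to $y_c$.
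\end{proof}

\begin{proof}[Proof of Theorem \ref{th.forest}]
By Proposition \ref{pr.dense}, every $L_u$ is $\sigma$-dense. So $L_u$, like $V$, is simple with endomorphism ring $\bK$. By the Jacobson density theorem the same holds for their tensor products $L_F$.

By Lemma \ref{le.child} and induction on $d$, the composition factors of $G_B(\bK)$ are the $L_F$ for which $I_0=B_0$ and $B_1,\dots,B_d$ are the vertices, listed with every vertex preceding its children. Each occurs once. Together with Lemma \ref{le.flag}(b) this gives (b), once we know that $L_F$ determines $F$.

The set $I_0$ consists of the slots in which $\Afin$ acts non-trivially. For distinct $i,j\notin I_0$, let $u$ be the vertex containing $i$, and write $i\preceq j$ if $j$ is a slot of $L_u$. This relation determines the forest. We claim that
\[
i\preceq j\iff\text{there is }0\ne y\in L_F\text{ with }d_iy\in A_jy\text{ for all diagonal }d\in A .
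\]
Let $L_F[W]$ be the result of substituting a vector space $W$ for $L_u$ in the definition of $L_F$. This is an exact functor of $W$, non-zero on infinite-dimensional spaces.

Suppose $i\preceq j$. For diagonal $d$, let $d'$ be the diagonal matrix with entries $d'_m=d_{\gamma(m)}$. Let $W\subseteq L_u$ be the common kernel of the operators $d_i-d'_j$. Choose an infinite set $M$ on which $\gamma$ is injective, and linearly independent vectors $w^l_m$, $m\in M$, in each $L_{u_l}$. If $j$ is a slot of $L_{u_l}$, take $w_m^l$ in the image of the diagonal idempotent with support $\gamma^{-1}(\gamma(m))$, acting in slot $j$. For every infinite $M'\subseteq M$, the class of
\[
\sum_{m\in M'}e_{\gamma(m)}\otimes e_m^{\otimes S\setminus\{i\}}\otimes w_m^1\otimes\dots\otimes w_m^r
\]
is a non-zero element of $W$; here the first factor is in slot $i$. So $W$ is infinite-dimensional, and any non-zero $y\in L_F[W]$ has the required property.

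Suppose $i\not\preceq j$ and $y\ne0$. Then $y\in L_F[W]$ for some countable-dimensional $W\subseteq L_u$, and $A_jy\subseteq L_F[W]$. By exactness it suffices to find a diagonal $d$ such that $d_i:W\to L_u/W$ is injective. Represent a basis of $W$ by arrays $x_0,x_1,\dots$ on $\bN^n$. Choose finite sets $P_N\subseteq[N,\infty)^n$, with pairwise disjoint sets of $i$-th coordinates, such that $x_0,\dots,x_N$ are linearly independent on $P_N$. Let $d$ be $0$ on the $i$-th coordinates of $P_N$ for even $N$, and $1$ for odd $N$. An equality $d_ix=x'$ with $x,x'\in W$ holds pointwise on $P_N$ for all large $N$. Even $N$ give $x'=0$, and odd $N$ then give $x=0$.
\end{proof}

\section{Contractions preserve finite length}\label{se.hh}

Let $\cC$ be the class of finite-length $A_I$-modules all of whose composition factors are of the form $L_F$, with $I$ allowed to vary. For $I=\emptyset$ these are the finite-dimensional spaces. The class is closed under subquotients, extensions, and tensor products of modules with disjoint slots. It is also closed under $\Pi_S$ and $Q_S$, since $\Pi_ST_I\subseteq T_{S\sqcup I}$.

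Our inductions use the following consequence of Lemma \ref{le.child}.

\begin{remark}\label{re.ind}
Let $F$ be a forest on a non-empty set. If $F$ is not a tree, then $L_F$ is either $V$ or a tensor product of two objects of $\cC$ with fewer slots. If $F$ is a tree with root $S$, then $L_F$ is a quotient of $\Pi_SW$, where $W\in\cC$ is the tensor product of the modules of the children. All composition factors of the kernel belong to forests that are not trees.
\end{remark}

Two distinct slots $i,j$ make an $A_I$-module $M$ into an $A$-bimodule, by $a\cdot x\cdot b=a_ib_j^\top x$. Its Hochschild homology over $\bK$ is a module over the remaining slots, denoted $H^{ij}_*(M)$. More generally, a \emph{matching} $D$ is a set of disjoint ordered pairs of slots, and we put $H^D_*(M)=HH_*(A^{\otimes D},M)$. If $D=D'\sqcup\{(i,j)\}$, there is a spectral sequence
\begin{equation}\label{eq.ss}
H^{D'}_a\big(H^{ij}_b(M)\big)\Longrightarrow H^D_{a+b}(M).
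\end{equation}
When $i$ is a slot of $M'$ and $j$ is a slot of $M''$, the homology $H^{ij}_*(M'\otimes M'')$ is $\Tor^A_*(M',M'')$. Here $M'$ is made into a right module by transposition.

\begin{theorem}\label{th.hh}
Let $M\in\cC$, and let $i,j$ be distinct slots of $M$.
\begin{enumerate}
\item[(a)] If $M=M'\otimes M''$ with $M',M''\in\cC$, and $i,j$ belong to different factors, then all $H^{ij}_n(M)$ lie in $\cC$.
\item[(b)] $H_0^{ij}(M)$ lies in $\cC$.
\item[(c)] If $\bK$ has finite transcendence degree, or $M$ has only two slots, then all $H_n^{ij}(M)$ lie in $\cC$.
\end{enumerate}
\end{theorem}

We start with a standard homotopy. Let $\psi$ be an endomorphism of an algebra $B$, and let $\theta$ be a linear endomorphism of a $B$-bimodule with $\theta(axb)=\psi(a)\theta(x)\psi(b)$. The pair induces a map $(\psi,\theta)_*$ on Hochschild homology, which is additive in $\theta$.

\begin{lemma}\label{le.htpy}
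Let $\phi$ be another endomorphism of $B$. Suppose $v,w\in B$ satisfy $wv=1$, $\phi(b)v=v\psi(b)$ and $w\phi(b)=\psi(b)w$ for all $b$. Then $(\phi,v\theta w)_*=(\psi,\theta)_*$.
\end{lemma}
\begin{proof}
A chain homotopy sends $x\otimes b_1\otimes\dots\otimes b_n$ to
\[
\sum_{l=0}^n(-1)^l\,\theta(x)w\otimes\phi(b_1)\otimes\dots\otimes\phi(b_l)\otimes v\otimes\psi(b_{l+1})\otimes\dots\otimes\psi(b_n).\qedhere
\]
\end{proof}

Take matrices $s_l$ as in \eqref{eq.iso} with $\Xi=\bN$. Put
\[
\phi(a)=\sum_ls_las_l^\top,\qquad \tau=\sum_ls_{l+1}s_l^\top,\qquad \theta_0(x)=s_0xs_0^\top .
\]
Then $\tau^\top\tau=1$, and $\tau$ and $\tau^\top$ commute with $\phi(A)$. Lemma \ref{le.htpy} gives, for every $\theta$ compatible with $\phi$,
\begin{equation}\label{eq.sw}
(\phi,\theta_0)_*=\id,\qquad(\phi,\tau\theta\tau^\top)_*=(\phi,\theta)_* .
\end{equation}
The same holds for $A^{\otimes D}$, with $\phi$, $s_l$ and $\tau$ replaced by their tensor powers. The next lemma is an Eilenberg swindle.

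\begin{lemma}\label{le.swindle}
If every slot of $S$ occurs in the matching $D$, then $H^D_*(\Pi_SW)=0$.
\end{lemma}
\begin{proof}
Put $\theta(x)=\sum_ls_l^{\otimes D}\cdot x\cdot(s_l^\top)^{\otimes D}$. The $l$-th term is supported where all coordinates in $S$ lie in the $l$-th part of $\bN\cong\bN\times\bN$. So the sum is a well-defined element of $\Pi_SW$. We have $\theta=\theta_0+\tau\theta\tau^\top$, and \eqref{eq.sw} yields $\id=0$ on homology.
\end{proof}

The ground field enters through the following statement.

\begin{proposition}\label{pr.prod}
Let $W_m$, $m\in\bN$, be $A$-bimodules. The natural map
\[
HH_n\Big(A,\prod_mW_m\Big)\to\prod_mHH_n(A,W_m)
\]
is bijective if $n=0$ or if $\bK$ has finite transcendence degree. In these cases $H^{ij}_n(\Pi_SW)\cong\Pi_SH_n^{ij}(W)$ for all slots $i,j$ of $W$.
\end{proposition}
\begin{proof}
The last assertion follows from the first by passing to directed unions. Put $B=\prod_mA$ and $W=\prod_mW_m$. In Steps 1 and 2, Hochschild and cyclic homology are taken over $\bQ$.

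\emph{Step 1: $HH^\bQ_n(B,W)\cong\prod_m HH_n^\bQ(A,W_m)$.} We use two known theorems.
\begin{itemize}
\item For any family of exact categories, $K_n(\prod\mathcal N_m)\to\prod K_n(\mathcal N_m)$ is bijective (\cite{Car}, \cite[Theorem 1.2]{KW}).
\item For a nilpotent ideal $J$ in a $\bQ$-algebra $\Lambda$, there is a natural isomorphism $K_{n+1}(\Lambda,J)\cong HC^\bQ_n(\Lambda,J)$ for $n\ge0$ (\cite{Go}; see also \cite{CW}).
\end{itemize}
Let $\Lambda_m$ be either $A$ or the square-zero extension $A\oplus W_m$. Since $\Lambda_m^2\cong\Lambda_m$, every finitely generated projective $\Lambda_m$-module is the image of an idempotent in $\Lambda_m$. So the category of finitely generated projectives over $\prod\Lambda_m$ is the product of the categories for the $\Lambda_m$. The two theorems now give
\[
HC^\bQ_n(B\oplus W,W)\cong\prod_mHC^\bQ_n(A\oplus W_m,W_m).
\]
The relative cyclic complex is graded by the number $w\ge1$ of tensor factors in the ideal. Its part with $w=1$ is the Hochschild complex with coefficients in the ideal. The automorphism that doubles the ideal acts by $2^w$. Taking eigenspaces for the eigenvalue $2$ proves the claim.

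\emph{Step 2: the diagonal $\iota:A\to B$ induces $HH_n^\bQ(A,W)\cong HH^\bQ_n(B,W)$.} Define $\pi:B\to A$ and $\vartheta:W\to W$ by
\[
\pi(b)=\sum_ms_mb_ms_m^\top,\qquad\vartheta(x)_m=s_mx_ms_m^\top .
\]
Lemma \ref{le.htpy} with $v=(s_m)_m$ and $w=(s_m^\top)_m$ shows that $(\iota\pi,\vartheta)_*=\id$. The other composite is $(\phi,\vartheta)_*$. Put $\Theta(x)_m=\sum_{l<m}s_lx_ms_l^\top$. Then $\Theta+\vartheta=\theta_0+\tau\Theta\tau^\top$, so $(\phi,\vartheta)_*=\id$ by \eqref{eq.sw}.

\emph{Step 3: passage to $\bK$.} In degree $0$ the homology over $\bQ$ and over $\bK$ agree. Now assume finite transcendence degree. Put $\cE=A\otimes_\bK A^{\mathrm{op}}$ and $\cE_\bQ=A\otimes_\bQ A^{\mathrm{op}}$. For a complex $X$ of right $\cE$-modules, let $C(X)$ be the cone of
\[
X\otimes^L_\cE\prod_mW_m\to\prod_mX\otimes^L_\cE W_m .
\]
Steps 1 and 2 say that $C(X)$ is acyclic for $X=A\otimes^L_{\cE_\bQ}\cE$. By flat base change and the Hochschild--Kostant--Rosenberg theorem \cite{Lo},
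\[
H_b(X)=A\otimes_\bK\Tor_b^{\bK\otimes_\bQ\bK}(\bK,\bK)=A\otimes_\bK\Omega^b_{\bK/\bQ}.
\]
This is $A$ for $b=0$, a finite direct sum of copies of $A$ for every $b$, and zero for large $b$. Suppose $C(A)$ had a lowest non-zero homology group, in degree $d$. The truncation $X_{\ge1}$ is a finite extension of shifts $A[b]$ with $b\ge1$, so $C(X_{\ge1})$ has no homology in degrees $\le d$. Then $H_dC(X)\cong H_dC(A)\ne0$, a contradiction.
\end{proof}

For part (a) of the theorem we need two more lemmas. A class of modules has the \emph{two-out-of-three property} if it contains the third term of a short exact sequence whenever it contains the other two.

\begin{lemma}\label{le.gen}
Let $\cX$ be a class of objects of $\cC$ having $j$ as a slot. Suppose that $\cX$ contains $V_j$ and all $\Pi_jU$ with $U\in\cC$, is stable under all $\Pi_S$ and under tensoring with objects of $\cC$, and has the two-out-of-three property. Then $\cX$ contains every object of $\cC$ having $j$ as a slot.
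\end{lemma}
\begin{proof}
Induct on the number of slots. It suffices to treat simple objects. By Remark \ref{re.ind}, it then suffices to treat the modules $\Pi_SW$ described there. If $j\notin S$ then $W\in\cX$ by induction. If $S=\{j\}$ there is nothing to prove. Otherwise put $S'=S\setminus\{j\}$. By Lemma \ref{le.seq}, $\Pi_SW$ is the kernel of a surjection $\Pi_{S'}(V_j\otimes W)\to\Pi_jQ_{S'}W$ between members of $\cX$.
\end{proof}

\begin{lemma}\label{le.coh}
Products of flat left $A$-modules are flat.
\end{lemma}
\begin{proof}
By Chase's theorem \cite{Cha} it suffices to show that finitely generated right ideals are finitely presented. They are principal because $A^n\cong A$. So we must show that the right annihilator of any $a\in A$ is finitely generated.

For each $m$ that is the least index in the support of some vector of $\ker a\subseteq V$, choose such a vector $u_m$ whose greatest index is as small as possible. Subtracting multiples of the $u_m$ shortens the support of any vector of $\ker a$, so the $u_m$ form a basis. Let $b\in A$ have $m$-th column $u_m$, or $0$ if $u_m$ is undefined. If $ax=0$, then $x=by$, where each column of $y$ has the same least index as the corresponding column of $x$. Thus $y\in A$, and the annihilator is $bA$.
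\end{proof}

\begin{proof}[Proof of Theorem \ref{th.hh}]
(a) We must show that $\Tor^A_*(M',M'')$ lies in $\cC$. Let $t\in A$ be the shift $e_m\mapsto e_{m+1}$.

\emph{Step 1: $M'=\Pi_iX$.} Let $X$ first be a non-zero vector space of at most countable dimension. Choose a basis of $X$, and use a bijection of bases to identify $V$ with $X\otimes V$. Let $t_X\in A$ correspond to $1\otimes t$. A matrix in $A$ is then a sequence of rows in $X\otimes V$ in which each coordinate is eventually zero.

Summing the coordinates of the factor $V$ gives a map $A\to X^\bN=\Pi_iX$. It is onto: lift $(x_m)$ to the rows $x_m\otimes e_m$. A row with sum zero is $1-t_X$ applied to its sequence of partial sums, and each coordinate of these new rows is again eventually zero. We obtain a free resolution $0\to A\to A\to\Pi_iX\to0$. Hence $\Tor^A_*(\Pi_iX,M'')$ is the homology of
\begin{equation}\label{eq.shift}
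(1-t_X)_j:M''\to M''.
\end{equation}
This commutes with products in $M''$. It vanishes for $M''=\Pi_jU$, on which \eqref{eq.shift} is bijective.

For general $X$, the module $\Pi_iX$ is the union of the $\Pi_iX_0$ over countable-dimensional subspaces $X_0$. Every countable family of such subspaces has an upper bound, and colimits of this kind commute with countable products. So $\Tor^A_*(\Pi_iX,-)$ still commutes with each $\Pi_S$ and vanishes on each $\Pi_jU$. Also $V$ is projective, and $\Pi_iX\otimes_AV=X$.

For $X\in\cC$, Lemma \ref{le.gen} now shows that $\Tor^A_*(\Pi_iX,M'')$ lies in $\cC$ for all $M''\in\cC$. In particular, taking $X=\bK$:
\begin{equation}\label{eq.ker}
\text{the kernel and cokernel of $1-t$, acting in one slot of an object of $\cC$, lie in $\cC$.}
\end{equation}

\emph{Step 2: $M''$ is flat in slot $j$.} Each composition factor of $M'$ is a subquotient of some $T_I=\Pi_iT_{I\setminus\{i\}}$. By Step 1 and exactness, $M'\otimes_AM''\in\cC$.

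\emph{Step 3: the general case.} Let $\cX_0$ be the class of modules $M''$ that fit into an exact sequence
\[
0\to P\xrightarrow{(1-t)_l}P\to M''\to0,
\]
where $P\in\cC$ has one extra slot $l$ and is flat in slot $j$. For such $M''$, the Tor groups are the kernel and cokernel of $(1-t)_l$ on $M'\otimes_AP$. They lie in $\cC$ by Step 2 and \eqref{eq.ker}.

The class $\cX_0$ is stable under tensor products, and under $\Pi_S$ by Lemma \ref{le.coh}. It contains $V_j$: take $P=V_j\otimes V_l$.

It also contains $\Pi_jU$: take $P=\Pi_{\{j,l\}}U$ and sum over slot $l$. The sequence is exact by the partial sums argument of Step 1. For flatness, let $\Xi$ be a basis of $U$. Then $P$ is the directed union, over the subsets $Z\subseteq\bN\times\Xi$ with finite fibres over $\bN$, of the modules of $\bN\times Z$ matrices with finite rows and columns. These modules are projective.

The operations in Lemma \ref{le.gen} are exact, so the closure of $\cX_0$ under the two-out-of-three property satisfies its hypotheses. The long exact sequence for Tor finishes the proof of (a).

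\smallskip
(c) Induct on the number of slots; we may assume $M=L_F$. If $F$ is not a tree, then $M$ is a tensor product. Use (a) if the decomposition separates $i$ from $j$, and induction otherwise. If $F$ is a tree, then by Remark \ref{re.ind} it suffices to treat $\Pi_SW$.

Put $S'=S\setminus\{i,j\}$. If $S'=\emptyset$, which is automatic when there are only two slots, the homology vanishes by Lemma \ref{le.swindle}. Otherwise apply Lemma \ref{le.seq} once for each slot of $S\cap\{i,j\}$. The third terms of these sequences have no homology, by Lemma \ref{le.swindle}. Together with Proposition \ref{pr.prod} this gives
\[
H^{ij}_n(\Pi_SW)\cong H_n^{ij}\big(\Pi_{S'}(V^{\otimes S\setminus S'}\otimes W)\big)\cong\Pi_{S'}H^{ij}_n(V^{\otimes S\setminus S'}\otimes W).
\]
The last module lies in $\cC$ by induction.

\smallskip
(b) Repeat the proof of (c) with $n=0$. The reductions to $L_F$ and to $\Pi_SW$ need only the right exactness of $H_0^{ij}$, and Proposition \ref{pr.prod} holds in degree $0$ over every $\bK$.
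\end{proof}

\section{Restrictions to \texorpdfstring{$\fgl^M(V,V_*)$}{the Mackey Lie algebra} and their composition factors}\label{se.res}

From now on the slots are signed: $I=I^+\sqcup I^-$, with $|I^+|=p$ and $|I^-|=q$. Put $R=A_I$. The map
\[
\fg\to R,\qquad a\mapsto\sum_{i\in I^+}a_i-\sum_{j\in I^-}a_j^\top
\]
makes every $R$-module a $\fg$-module, and identifies $T_I$ with $T^{p,q}$. Matchings will consist of pairs in $I^+\times I^-$.

Let $G=S_p\times S_q$, and let $\Aut F\subseteq G$ be the stabilizer of a forest $F$. This group is built from symmetric groups by direct and wreath products, so its irreducible representations are defined over $\bQ$.

\begin{theorem}\label{th.res}
To each forest $F$ on a signed set and each irreducible representation $\rho$ of $\Aut F$ there is attached a simple $\fg$-subquotient $L_{F,\rho}$ of $L_F$. Two of these are isomorphic only if the pairs $(F,\rho)$ are isomorphic. Assume one of the following:
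\begin{enumerate}
\item[(i)] $\bK$ has finite transcendence degree;
\item[(ii)] $\min(p,q)\le1$;
\item[(iii)] $p=q=2$;
\item[(iv)] every tree of $F$ has at most two slots.
\end{enumerate}
Then $L_F$ has finite length over $\fg$. Its composition factors are the $L_{F,\rho}$, each $\dim\rho$ times, together with modules $L_{F',\rho'}$ having fewer slots. In case (iv) the forests $F'$ again satisfy (iv). If $pq=0$, then $L_F\cong\bigoplus_\rho L_{F,\rho}^{\oplus\dim\rho}$.
\end{theorem}

Combining this with Theorem \ref{th.forest} gives the following.

\begin{corollary}\label{co.res}
Theorem \ref{th.A} holds, and the simple subquotients of the modules in it are exactly the $L_{F,\rho}$ with $F$ as in (iv). Each of the conditions in Theorem \ref{th.B} is sufficient. Moreover, the composition factors of $(V^{\otimes n})^*$ are the $L_{F,\rho}$ for forests on $n$ negative slots, with multiplicities
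\[
[(V^{\otimes n})^*:L_{F,\rho}]=\frac{n!}{|\Aut F|}\,\lin(F)\,\dim\rho .
\]
\end{corollary}

We prove the theorem by cutting $L_F$ into three pieces. Assume $I\ne\emptyset$, the empty case being trivial. Let $\bU\subseteq R^G$ be the image of $U(\fg)$. Let $f\in A$ be the projection onto the even basis vectors, and put
\[
\epsilon=\prod_{i\in I^+}f_i\prod_{j\in I^-}(1-f)_j .
\]
The image of $f\in\fg$ in $R$ is diagonalizable, and $\epsilon$ is the projection for its largest eigenvalue $p$. So $\epsilon\in\bU$. For an $R$-module $M$, define the $\fg$-submodules
\[
M^+=\bU\epsilon M,\qquad M^-=\{x\in M\mid\epsilon\bU x=0\}.
\]

\begin{lemma}\label{le.top}
We have $L_F^+/(L_F^+\cap L_F^-)\cong\bigoplus_\rho L_{F,\rho}^{\oplus\dim\rho}$ for simple $\fg$-modules $L_{F,\rho}$. These determine $(F,\rho)$ up to isomorphism.
\end{lemma}
\begin{proof}
Choose $v_\pm\in A$ as in \eqref{eq.iso} with $v_+v_+^\top=f$. Let $v\in R$ be the product of $v_+$ in the positive slots and $v_-$ in the negative ones. Then $r\mapsto vrv^\top$ identifies $R$ with $\epsilon R\epsilon$, and $x\mapsto vx$ identifies $L_F$ with $\epsilon L_F$.

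By polarization and Newton's identities, $R^G$ is generated by the elements $\sum_{I^+}a_i$ and $\sum_{I^-}a_j$. Their images in $\epsilon R\epsilon$ come from the elements $v_+av_+^\top$ and $-v_-a^\top v_-^\top$ of $\fg$. Hence $\epsilon\bU\epsilon$ is identified with $R^G$.

By Theorem \ref{th.forest}(a), $R$ acts densely in $\prod_F\End_\bK L_F$. The group $G$ acts on $\bigoplus_FL_F$ by permuting slots. Averaging over $G$ shows that $R^G$ acts densely in
\[
\Big(\prod_F\End_\bK L_F\Big)^G=\prod_{[F],\rho}\End_\bK(L_F^\rho),\qquad L_F^\rho=\Hom_{\Aut F}(\rho,L_F).
\]
No $L_F^\rho$ vanishes. Indeed, place pairwise orthogonal diagonal idempotents of infinite rank in the slots. Their product acts non-trivially on $L_F$ and its $G$-translates are orthogonal, so $L_F$ contains the regular representation of $\Aut F$. Thus $\epsilon L_F\cong\bigoplus_\rho(L_F^\rho)^{\oplus\dim\rho}$, and the $L_F^\rho$ are pairwise non-isomorphic simple $\epsilon\bU\epsilon$-modules.

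The module $L_F^+/(L_F^+\cap L_F^-)$ is generated by $\epsilon L_F$, and no non-zero submodule is killed by $\epsilon$. If $Y\subseteq\epsilon L_F$ is a simple $\epsilon\bU\epsilon$-submodule, every non-zero submodule $X$ of $\bU Y$ therefore has $\epsilon X=Y$. So $\bU Y$ is simple. This gives the decomposition, because a simple $\bU$-module $X$ with $\epsilon X\ne0$ is determined by $\epsilon X$.

Finally, $p$ is the largest eigenvalue of $f$ on $L_{F,\rho}$, and $1\in\fg$ acts by $p-q$. So the module also determines $(p,q)$.
\end{proof}

To control the other two pieces we use classical invariant theory. Put $n=p+q$ and $N=2n$. Choose $s_1,\dots,s_N$ as in \eqref{eq.iso}, with $\sum_{a\le n}s_as_a^\top=f$. The elements $s_as_b^\top$ span a copy of $\fgl(N)$ in $\fg$.

Let $E$ be the mixed tensor space of $\fgl(N)$ on the slots $I$. It has a basis $u_\alpha$ indexed by maps $\alpha:I\to\{1,\dots,N\}$, which we declare orthonormal. Put $\sigma(u_\alpha)=\prod_i(s_{\alpha(i)})_i\in R$. Then $\sigma(u)^\top\sigma(u')=\langle u,u'\rangle$, and $u\otimes x\mapsto\sigma(u)x$ is an isomorphism $E\otimes M\cong M$ for every $R$-module $M$. Under it, $s_a\beta s_b^\top\in\fg$ acts by
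\begin{equation}\label{eq.act}
\sum_{i\in I^+}(E_{ab})_i\otimes\beta_i-\sum_{j\in I^-}(E_{ba})_j\otimes\beta_j^\top,
\end{equation}
where $E_{ab}$ changes the index $b$ into $a$.

Let $E_D$ be the tensor space on the slots not matched by $D$. Let $c_{ij}$ denote contraction; its adjoint is the insertion of an identity tensor. We recall two facts \cite{Koi,BCH}.
\begin{itemize}
\item The $\fgl(N)$-endomorphisms of $E$ are spanned by the walled Brauer diagrams, that is, by composites of contractions, permutations and insertions.
\item Since $N\ge p+q$, the space $E$ is the direct sum, over all matchings $D$, of the spaces obtained by inserting identity tensors along $D$ into the traceless tensors of $E_D$.
\end{itemize}
The second fact also holds for each $E_D$. Dualizing it gives a decomposition $E=\bigoplus_DZ_D$ and identifications
\begin{equation}\label{eq.weyl}
E_D=\bigoplus_{D'\supseteq D}Z_{D'},
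\end{equation}
under which all contractions become the obvious projections.

Let $P_D\subseteq R$ be the right ideal generated by the products $\prod_{(i,j)\in D}\big(\beta^{ij}_i-(\beta^{ij})^\top_j\big)$, for arbitrary $\beta^{ij}\in A$. Put
\[
K=\bigoplus_DZ_D\otimes P_D\subseteq E\otimes R=R .
\]

\begin{lemma}\label{le.K}
$K\subseteq\bU\epsilon R$.
\end{lemma}
\begin{proof}
Put $Y=\bU\epsilon R$. Fix an injective $\alpha$ with values $\le n$ on $I^+$ and $>n$ on $I^-$. Then $u_\alpha\otimes R\subseteq\epsilon R$. Let $\alpha_D$ be obtained by replacing $\alpha(i)$ with $\alpha(j)$ for each $(i,j)\in D$.

We show by induction on $|D|$ that $u_{\alpha_D}\otimes P_D\subseteq Y$. Let $D=D'\sqcup\{(i,j)\}$, $a=\alpha(j)$, $b=\alpha(i)$ and $x\in P_{D'}$. By \eqref{eq.act},
\[
(s_a\beta s_b^\top)(u_{\alpha_{D'}}\otimes x)-(s_as_b^\top)(u_{\alpha_{D'}}\otimes\beta_j^\top x)=u_{\alpha_D}\otimes(\beta_i-\beta_j^\top)x .
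\]
The left side lies in $Y$, which completes the induction.

It remains to show that the $\fgl(N)$-submodule generated by $u_{\alpha_D}$ contains $Z_D$. By semisimplicity this submodule is the kernel of an endomorphism $\psi$, which we write as a combination of diagrams. Diagrams involving a contraction outside $D$ kill both $u_{\alpha_D}$ and $Z_D$.

Suppose some other diagram occurs, and choose one with the largest number of insertions. Its value on $u_{\alpha_D}$ contains a basis vector in which the inserted pairs carry distinct indices outside the image of $\alpha$. Since $\alpha_D$ is injective on $I^+$ and on $I^-$, no other diagram occurring in $\psi$ produces this basis vector. That contradicts $\psi u_{\alpha_D}=0$. Hence $\psi Z_D=0$.
\end{proof}

\begin{proposition}\label{pr.quot}
For every $R$-module $M$, the $\fg$-module $M/M^+$ has a finite filtration by subquotients of the modules $H^D_{|D|-1}(M)$ with $D\ne\emptyset$.
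\end{proposition}
\begin{proof}
Put $R_D=H_0^D(R)$. It is obtained from $R$ by contracting each pair of $D$ through the surjection $A\otimes A\to A$, $x\otimes y\mapsto y^\top x$. It is a $(\fg,R)$-bimodule, and $\Tor^R_*(R_D,M)=H_*^D(M)$. Alternating sums of contractions define a finite complex of bimodules $C^m=\bigoplus_{|D|=m}R_D$.

The isomorphism $R\cong E\otimes R$ induces $R_D\cong E_D\otimes R_D$. Under it, each contraction becomes the tensor product of the contractions of the two factors. By \eqref{eq.weyl},
\[
C^\bullet\cong\bigoplus_{D'}Z_{D'}\otimes\Big(\bigoplus_{D\subseteq D'}R_D\Big).
\]
The complex in parentheses is the tensor product of the two-term complexes $A\otimes A\to A$, one for each pair of $D'$, with the algebra of the remaining slots. Its only cohomology is $P_{D'}$, in degree $0$. So we have an exact sequence
\[
0\to R/K\to C^1\to C^2\to\cdots\to0 .
\]
By dimension shifting, $M/KM=(R/K)\otimes_RM$ is filtered by subquotients of the modules $\Tor^R_{m-1}(C^m,M)$, $m\ge1$. By Lemma \ref{le.K}, $M/M^+$ is a quotient of $M/KM$.
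\end{proof}

\begin{proposition}\label{pr.sub}
The $\fg$-module $L_F^-$ is contained in a finite sum of submodules isomorphic to modules $L_{F'}$. Here $F'$ is obtained from $F$ by deleting a tree with one positive and one negative slot.
\end{proposition}
\begin{proof}
Write $L=L_F$. For $(i,j)\in I^+\times I^-$, let $L^{ij}$ be the common kernel of the operators $\beta_i-\beta_j^\top$.

We first describe $L^{ij}$. Suppose $i$ and $j$ lie in different factors of a decomposition $L=L'\otimes L''$. For $y\in L^{ij}$, the smallest subspace $L_0'$ with $y\in L'_0\otimes L''$ is a finite-dimensional $A$-module. So $y=0$.

Suppose instead that $i$ and $j$ lie in one tree, with root $u$, and that $L_u^{ij}\ne0$. The bimodule $A/\Afin=Q_{\{i,j\}}\bK$ is simple with endomorphism ring $\bK$, and $L_u^{ij}$ is the space of bimodule maps from it to $L_u$. Since $L_u$ is simple, $L_u\cong(A/\Afin)\otimes L_u^{ij}$. If the tree had further slots, both factors would be infinite-dimensional. This contradicts $\sigma$-density, since an element of a tensor product of algebras sends all pure tensors to tensors of bounded rank. So the tree has only the slots $i,j$, the space $L_u^{ij}$ is a trivial line, and $L^{ij}\cong L_{F'}$.

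Next, a vector $y$ killed by all the generators of $P_D$ lies in $\sum_{(i,j)\in D}L^{ij}$. Indeed, the pairs with $L^{ij}=0$ can be dropped from $D$ one at a time. The remaining pairs act on different tensor factors of $L$, and the kernel of a tensor product of linear maps is the sum of the subspaces defined by their kernels.

Now let $x\in L^-$. Transposition is an anti-automorphism of $R$ that preserves $\bU$ and fixes $\epsilon$. So Lemma \ref{le.K} gives $K^\top x=0$. Choose a basis $\{z\}$ of $E$ adapted to the decomposition $\bigoplus Z_D$, with dual basis $\{z^\vee\}$. Then
\[
x=\sum_z\sigma(z^\vee)x_z,\qquad x_z=\sigma(z)^\top x .
\]
For $z\in Z_D$, the vector $x_z$ is killed by the generators of $P_D$, so it lies in $\sum_{(i,j)\in D}L^{ij}$. For $(i,j)\in D$, the vector $z^\vee$ is orthogonal to $\ker c_{ij}$. Hence $\sigma(z^\vee)$ is the product of $\sum_a(s_a)_i(s_a)_j$ with an element supported in the other slots. Both factors preserve $L^{ij}$. Therefore $x\in\sum L^{ij}$.
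\end{proof}

\begin{proof}[Proof of Theorem \ref{th.res}]
Lemma \ref{le.top} constructs the modules $L_{F,\rho}$. If $pq=0$ there are no non-empty matchings. Then $L_F^+=L_F$ and $L_F^-=0$ by the two propositions, which proves the last assertion.

For the rest, induct on $|I|$. The piece $L_F^+\cap L_F^-$ is covered by Proposition \ref{pr.sub} and induction. It remains to treat $L_F/L_F^+$. By Proposition \ref{pr.quot}, it suffices to show that the modules $H^D_{|D|-1}(L_F)$ lie in $\cC$, with composition factors satisfying one of (i)--(iv).

In case (i) this follows from Theorem \ref{th.hh}(c) and \eqref{eq.ss}. In case (ii) we have $|D|=1$, and Theorem \ref{th.hh}(b) applies.

In case (iv), fix a pair $(i,j)$. Write $L_F=L'\otimes L''$, where $L'$ is the product of the one or two factors, each equal to $V$ or to a tree module, that contain $i$ and $j$. By Theorem \ref{th.hh}(a) or (c), the modules $H^{ij}_n(L')$ lie in $\cC$, and they have at most two slots. So all composition factors of $H^{ij}_n(L_F)=H^{ij}_n(L')\otimes L''$ satisfy (iv). Now iterate, using \eqref{eq.ss}.

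In case (iii), the matchings with $|D|=1$ are covered by Theorem \ref{th.hh}(b). Let $|D|=2$, and suppose first that $F$ is not a tree, so that $L_F=L'\otimes L''$. Either this decomposition separates some pair of $D$, or each factor carries one pair. By Theorem \ref{th.hh}(a) or (c), some $(i,j)\in D$ has all $H_n^{ij}(L_F)$ in $\cC$. These modules have two slots, so $H^D_1(L_F)$ is finite-dimensional by Theorem \ref{th.hh}(c) and \eqref{eq.ss}.

If $F$ is a tree, apply Proposition \ref{pr.quot} instead to the module $M=\Pi_SW$ of Remark \ref{re.ind}. Its modules $H_0^{ij}(M)$ lie in $\cC$, and $H_1^D(M)=0$ for $|D|=2$ by Lemma \ref{le.swindle}. Since $L_F/L_F^+$ is a quotient of $M/M^+$, the proof is complete.
\end{proof}

\section{Infinite length over fields of infinite transcendence degree}\label{se.inf}

Let $\Omega=\Omega^1_{\bK/\bQ}$ be the space of K\"ahler differentials, whose dimension over $\bK$ is the transcendence degree. Let $l$ be a slot of either sign. Put $M=\Pi_l(\Afin)$, where $\Afin=V\otimes V_*$ carries the commutator action. Thus $M$ is $\Hom_\bK(V_*,V\otimes V_*)$ or $\Hom_\bK(V,V\otimes V_*)$.

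\begin{theorem}\label{th.inf}
The $\fg$-module $\fg\otimes M$ has a subquotient isomorphic to
\[
\Gamma_l(\Omega)=\Omega^\bN/(\bK^\bN\otimes\Omega),
\]
where $\fg$ acts only in slot $l$. If $\bK$ has infinite transcendence degree, then $\fg\otimes M$ has infinite length.
\end{theorem}

\begin{corollary}
Theorem \ref{th.B} holds.
\end{corollary}
\begin{proof}
Sufficiency is part of Corollary \ref{co.res}. Suppose all three conditions fail. Then $(p,q)$ dominates $(3,2)$ or $(2,3)$ componentwise. According to the sign of $l$, the module $\fg\otimes M$ embeds in $T^{3,2}$ or $T^{2,3}$. So $T^{p,q}$ contains its tensor product with a non-zero module, and this has infinite length.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.inf}]
For $a\in A$, let $da$ be the matrix of the differentials of its entries. For $y=(y_m)\in M$, put
\[
\Phi(a\otimes y)=\big(\tr(y_m\,da)\big)_m\in\Gamma_l(\Omega).
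\]
This is additive in both arguments and $\bK$-linear in $y$. For $\lambda\in\bK$,
\[
\tr(y_m\,d(\lambda a))-\lambda\tr(y_m\,da)=\tr(y_ma)\,d\lambda ,
\]
and the sequence on the right lies in $\bK^\bN\otimes\Omega$. So $\Phi$ is a well-defined $\bK$-linear map on $\fg\otimes M$.

Let $Z$ be the kernel of the $\fg$-module map
\[
\fg\otimes M\to M,\qquad a\otimes y\mapsto([a,y_m])_m .
\]
For $b\in\fg$ we have $d[b,a]=[db,a]+[b,da]$. Hence
\[
\tr\big(y_m\,d[b,a]\big)+\tr\big([b,y_m]\,da\big)=\tr\big([a,y_m]\,db\big).
\]
The right side sums to zero on an element of $Z$. Since $\Phi$ commutes with the action in slot $l$, its restriction to $Z$ is a $\fg$-module map.

This restriction is onto. Write a given sequence in $\Omega$ as $\omega_m=\sum_{r\in B_m}c_r\,d\lambda_r$, with pairwise disjoint finite sets $B_m\subset\bN$. Let $a$ be diagonal with entries $\lambda_r$, and let $y_m$ be diagonal with entries $c_r$ for $r\in B_m$ and zero elsewhere. Then $a\otimes y\in Z$ and $\Phi(a\otimes y)=(\omega_m)$.

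If $\Omega$ is infinite-dimensional, it contains a direct sum of infinitely many infinite-dimensional subspaces $\Omega_k$. Then $\Gamma_l(\Omega)$ contains the direct sum of the non-zero submodules $\Gamma_l(\Omega_k)$.
\end{proof}

\begin{remark}
A second dualization destroys finite length over every field. Indeed, $\dim V^{**}$ exceeds the cardinality of $U(\fg)$, so $V^{**}$ is not finitely generated.
\end{remark}

We have not determined the socle filtration of $T_I$, which would extend the last section of \cite{Chi}. Give each root of a forest depth $1$, and let $h(F)$ be the sum of the depths of all vertices. The filtrations of Section \ref{se.forest} suggest the following, which we leave open.

\begin{conjecture}
Number the layers of the socle filtration from $0$. The $k$-th layer of the $A_I$-module $T_I$ is $\bigoplus_{h(F)=k}L_F^{\oplus\lin(F)}$.
\end{conjecture}

\end{document}
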